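# ON THE COMPACT PHASE OF THE $q\to1$ EXTENDED POTTS MODEL AND OF LATTICE ANIMALS ON THE SQUARE LATTICE

Claude

*Autonomous unpublished manuscript*

**Abstract.** The free energy of interacting lattice animals on the square lattice is proved to be real analytic in the bond and contact fugacities $y,\tau>0$ whenever $y+\tau$ exceeds an absolute constant. The ratio $\tau/y$ is arbitrary, and the animals are compact throughout this region. The cycle-rich and contact-rich states therefore belong to one phase, as predicted by Bethe lattice and Migdal–Kadanoff calculations. The proof maps the animal exactly onto a gas of marked forests.

---

A branched polymer in a poor solvent may collapse by closing cycles or by folding its branches against each other. Lattice animals, the finite connected subgraphs of a lattice, allow both mechanisms. A pair of neighbouring sites of an animal is a *bond* if the animal contains the link between them, and a *contact* otherwise. Counting square-lattice animals up to translation, with $b$ bonds and $k$ contacts, set

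$$\mathcal Z=\sum_n x^n\mathcal Z_n,\qquad \mathcal Z_n=\sum_{n\text{-site animals}}y^b\tau^k,\qquad F(y,\tau)=\lim_{n\to\infty}\frac1n\ln\mathcal Z_n .\tag{1}$$

The surface $x=e^{-F}$ is the critical surface of the $q\to1$ extended Potts model [1].

The number of compact phases has long been disputed. Enumerations suggested a transition between a cycle-rich phase at large $y$ and a contact-rich phase at large $\tau$ [2], while transfer matrices showed none [3]. Henkel [1], reviewing work with Seno and Yeomans, found a single compact phase on the Bethe lattice and in the Migdal–Kadanoff approximation. Johnston found the same on random graphs [4]. The later simulations of Hsu and Grassberger [5] again favoured two phases, though not conclusively. Rigorous work has established the existence and convexity of such free energies [6] and a singularity at the percolation point $y=\tau=2$ (see [7]), but does not decide the question. We prove the following.

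**Theorem.** *There is an absolute constant $K$ such that $F$ is real analytic on $\{y>0,\ \tau>0,\ y+\tau>K\}$. At each point of this region there are $c,C>0$ such that, with $R_g$ the radius of gyration,*

$$e^{nF-C\sqrt n}\le\mathcal Z_n\le Ce^{nF-c\sqrt n},\qquad c\sqrt n\le\langle R_g\rangle\le C\sqrt n\qquad(n\ge2).\tag{2}$$

The main point is that $K$ does not depend on $\beta=\tau/y$. As $\beta\to\infty$ the interior of the animal resembles a uniform spanning tree, which is critical, so an ordinary low-temperature expansion is not available.

We shall (a) map the animal onto marked forests and prove (2), (b) show that their trees are small, (c) show that the effect of deleting a vertex is local, (d) pass to complex weights, and (e) deduce the analyticity of $F$. The constants $\beta_0,C_0,C_1,K$ are absolute. The constants $c,C$ may depend on the fugacities and change from line to line.

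**(a)** We begin with the mapping, which follows the contour method of Pirogov and Sinai [8]. Regard the sites of the animal as the unit cells of a lattice $\mathbb Z^2$. From now on, *vertex* and *edge* refer to this dual lattice. Two cells are adjacent if they share an edge, and $*$-adjacent if they share a vertex.

For a finite set $D$ of cells, let $\partial D$ be its set of boundary edges and $D^\circ$ the set of vertices whose four cells lie in $D$. An *outline* is a finite connected set of cells with $*$-connected complement. A *hole* is a finite $*$-connected set with connected complement. In both cases the boundary is connected and has even degrees, so at most $4^\ell$ boundaries of length $\ell$ pass through a given vertex. For a hole $h$, let $\ell_h$ and $v_h$ count the edges and vertices of $\partial h$, so that $\ell_h/2\le v_h\le\ell_h$. Euler's formula gives, for outlines and holes respectively,

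$$|D|-|D^\circ|=\tfrac12|\partial D|-1,\qquad |h|-|h^\circ|=v_h-1-\tfrac12\ell_h .\tag{3}$$

The finite connected sets of cells are exactly the sets $S=D\setminus\bigcup_i h_i$, where $D$ is an outline and the holes $h_i$ have disjoint closures and all their corners in $D^\circ$. This representation is unique. Draw each contact as the edge between its two cells. By planar duality, the bonds connect $S$ if and only if the contacts form a forest after each of $\partial D,\partial h_1,\partial h_2,\dots$ is contracted to its own point. Let $Y(D;\{h_i\})$ be the sum of $\beta^k$ over these forests. Since $b+k=2n-|\partial S|/2$, the animals with outline $D$ have total weight

$$\lambda^{|D|}y^{-|\partial D|/2}\sum_{\{h_i\}}Y(D;\{h_i\})\prod_i\lambda^{-|h_i|}y^{-\ell_{h_i}/2},\qquad\lambda=xy^2 .\tag{4}$$

For each hole choose, compatibly with translations, a spanning tree $T_h$ of $\partial h$ and a vertex of $T_h$, its *anchor*. Let $G$ be a finite subgraph of $\mathbb Z^2$ with a set $\rho$ of *roots*. A *marked forest* $(\omega,H)$ consists of a spanning forest $\omega$ of $G$ with at most one root in each tree, and a set $H$ of holes, called *marks*. The trees $T_h$, $h\in H$, must lie in $\omega$, be vertex-disjoint and avoid $\rho$. The weight is

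$$\beta^{|\omega|}\prod_{h\in H}w_h ,\tag{5}$$

and $\mathbb P$ denotes the corresponding probability. We say that the mark $h$ contains the vertices and edges of $T_h$ and has length $\ell_h$.

For a finite vertex set $U$, let $U^+$ be its set of outer neighbours. Let $Z(U)$ be the total weight (5) on $U\cup U^+$ with roots $U^+$. Holes with disjoint boundaries are nested or have disjoint closures, and contracting $T_h$ separates $h^\circ$ from the exterior of $h$. Summing first inside the outermost marks therefore gives

$$Z(D^\circ)=\sum_{\{h_i\}}Y(D;\{h_i\})\prod_i w_{h_i}\beta^{v_{h_i}-1}Z(h_i^\circ).\tag{6}$$

Write $P=\lim|U|^{-1}\ln Z(U)$, taken along squares, and $s(U)=\ln Z(U)-P|U|$. The sums in (4) and (6) agree at $\lambda=e^{-P}$ provided that

$$w_h\beta^{v_h-1}Z(h^\circ)=y^{-\ell_h/2}e^{P|h|}\quad\text{for all }h.\tag{7}$$

These self-consistency relations take the place of the Bethe lattice recursion of [1].

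Fix $\epsilon=1/100$, and let $\beta_0<1$ be a small constant chosen below. Translation-invariant weights are *admissible* if

$$0\le w_h\beta^{v_h-1}\le\epsilon^{\ell_h}\max(\beta,\beta_0)^{v_h-1},\tag{8}$$

and *strictly admissible* if this holds with $\epsilon/2$ in place of $\epsilon$. Erasing a mark, together with its edges if $\beta<\beta_0$, shows that $\mathbb P(h\in H)\le\epsilon^{\ell_h}$. For every vertex $z$,

$$\sum_{h:\,z\in T_h}\epsilon^{\ell_h}e^{\ell_h}\le\tfrac1{10}.\tag{9}$$

We also use complex translation-invariant weights $\beta e^{\phi_0}$, $w_he^{\phi_h}$, with the norm $\|\phi\|=\max(|\phi_0|,\sup_h|\phi_h|/\ell_h)$. A prime on $P$, $s$ or $\ln Z$ denotes the derivative at $\phi=0$. The theorem rests on two statements.

**(A)** *For admissible weights $P$ exists, and for every outline or hole $D$,*

$$1+\beta\le e^P\le4e(1+\beta),\qquad|s(D^\circ)|\le C_0|\partial D| .\tag{10}$$

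**(B)** *For strictly admissible weights there is $\delta>0$ such that $P(\phi)$ and all $s(U;\phi)$ are holomorphic on $\|\phi\|<\delta$, with*

$$|s(U;\phi)|\le C|U^+|.\tag{11}$$

*Moreover, there are $\eta_N\to0$ such that, if $\chi_0=0$ and $\chi_h=0$ for $\ell_h\le N$, then*

$$|s'(U)\chi|\le\eta_N\|\chi\|\,|U^+|.\tag{12}$$

For $\beta<\beta_0$ both statements follow from the cluster expansion. The marked trees with at least one edge form a gas of disjoint polymers. At most $16^j$ trees with $j$ edges contain a given vertex. For $\|\phi\|\le1$, each has absolute weight at most $\beta_0^je^{4(j+1)}$ after summing over its marks. Choose $\beta_0$ so that the polymers through any vertex satisfy $\sum|\text{weight}|\,e^{2\,\text{size}}\le1$, where size counts vertices.

By the Kotecký–Preiss theorem [9], $\ln Z$ is then a sum over clusters, and the clusters through any vertex satisfy $\sum|\text{weight}|\,e^{\text{size}}\le1$. Hence $|P|\le1$. Only clusters meeting $U^+$ contribute to $s(U)$, so $|s(U;\phi)|\le2|U^+|$. Clusters with a mark longer than $N$ have size above $N/2$, so Cauchy's estimate gives (12). The lower bound on $P$ follows from (13) below, which holds for every $\beta$.

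Now let $\beta\ge\beta_0$, so that $w_h\le\epsilon^{\ell_h}$. We prove (A) here and (B) in parts (b)–(d). Suppose that $U\subset U_1$ and that every vertex of $U_1\setminus U$ is joined to the complement of $U_1$ by a path avoiding $U$. Then

$$Z(U_1)\ge(1+\beta)^{|U_1\setminus U|}Z(U).\tag{13}$$

Indeed, the vertices can be added one by one so that each has a neighbour which is still a root, and the edge to that root may be freely present or absent. In particular $e^P\ge1+\beta$.

Orient each tree towards its root or, if it has none, towards its lexicographically first vertex. Record at each vertex its outgoing edge and the mark anchored there, if any. The weight (5) becomes a product measure restricted to a set $E$ of allowed records. Each factor has mass at most $e(1+4\beta)$, which gives the upper bound on $P$.

Finner's inequality [10] states that, for a product measure, if each coordinate belongs to exactly $j$ sets of a family, then the $j$-th power of the measure of $E$ is at most the product of the measures of its projections on these sets. Apply it to a large square covered by all translates of $U$, so that $j=|U|$. A projected record on $U$ is determined by a marked forest counted in $Z(U)$ together with a set of marks meeting $U^+$. By (9), the projection has measure at most $Z(U)e^{|U^+|}$. The translates crossing the edge of the square are a vanishing fraction. Defining $P$ first as an upper limit, we obtain

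$$s(U)\ge-|U^+|.\tag{14}$$

Applied to squares, this also shows that the limit exists.

For the opposite bound, let $Q$ be the smallest rectangle of cells containing $D$. Let $U$ be $Q^\circ$ with $D^\circ$ and the vertices of $\partial D$ removed. Tile a large square with copies of $Q$. The copies of $D^\circ$ and $U$ are mutually non-adjacent, so (13) gives

$$e^{P|Q|}\ge Z(D^\circ)Z(U)(1+\beta)^{|Q|-|D^\circ|-|U|}.$$

The last exponent and $|U^+|$ are both at most $2|\partial D|$. Thus $s(D^\circ)+s(U)\le2|\partial D|\ln(4e)$, and (14) completes the proof of (A).

We can now solve (7). By (3) it reads

$$w_h\beta^{v_h-1}=(ye^P)^{-\ell_h/2}\,e^{P(v_h-1)-s(h^\circ)} .\tag{15}$$

For admissible $w$ we have $ye^P\ge y+\tau$, and (10) bounds the right side by $(C_1/\sqrt{y+\tau})^{\ell_h}\max(\beta,\beta_0)^{v_h-1}$. The admissible weights form a convex set, compact in the product topology. The function $P$ is continuous on it, being a uniform limit by (10). If $y+\tau>K$ with $K$ large, the Schauder–Tychonoff theorem therefore provides a strictly admissible solution.

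Take any admissible solution and put $x_*=y^{-2}e^{-P}$. By (3), (4) and (6), the animals with outline $D$ have at $x=x_*$ the total weight

$$e^P(ye^P)^{-|\partial D|/2}e^{s(D^\circ)}\le e^P8^{-|\partial D|},\tag{16}$$

after increasing $K$. Outlines of length at least $\ell$ thus contribute at most $C2^{-\ell}$, and $x_*^n\mathcal Z_n\le Ce^{-c\sqrt n}$.

Conversely, the $m\times m$ square outline has weight at least $e^{-Cm}$. Its holes are distributed as the outermost marks. Since $|h|\le\ell_h^2\le e^{\ell_h}$, their mean total area is at most $m^2/10$. Hence $x_*^j\mathcal Z_j\ge e^{-Cm}$ for some $j\in[m^2/2,m^2]$. Joining two animals by one bond at lexicographically extreme sites gives $\mathcal Z_{i+j}\ge y\mathcal Z_i\mathcal Z_j$. Taking $m=\lfloor\sqrt n\rfloor$ splits off at least $n/8$ sites, and iteration gives $x_*^n\mathcal Z_n\ge e^{-C\sqrt n}$. Therefore

$$F=2\ln y+P\qquad\text{for every admissible solution of (7).}\tag{17}$$

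An $n$-site animal has an outline longer than $\ell$ with probability at most $Ce^{C\sqrt n}2^{-\ell}$. Since always $c\sqrt n\le R_g\le|\partial D|$, this proves (2).

**(b)** Having expressed $F$ through the forest model, we turn to the size of its trees. In parts (b) and (c) we assume only $0\le w_h\le\epsilon^{\ell_h}$. Constants depend only on an upper bound for $\beta$, and not on $G$, $\rho$ or $w$. We show that

$$\mathbb P(\text{the tree of }z\text{ has at least }n\text{ vertices})\le Ce^{-cn}.\tag{18}$$

Without marks the model is the arboreal gas, for which exponential decay was predicted in [11] and a power-law bound was proved in [12]. We need marks and roots, and argue directly. The passage from a stiffness bound to annulus crossings parallels recent work on $O(N)$ models [13].

Let $B_n(z)$ be the ball in the maximum norm, and $B_n=B_n(0)$. Erasing marks gives $\mathbb P(H\supset H_1)\le\prod_{h\in H_1}w_h$. In particular, a given vertex lies in a mark longer than $\ell$ with probability at most $e^{-\ell}$.

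We use two kinds of conditioning. First, given the marked trees of a prescribed set of vertices, the rest is a marked forest on the remaining vertices. Second, we may *grow* a tree by examining one edge at a time, always revealing the whole mark containing a newly reached vertex. The rest is then a marked forest on a subgraph, with the revealed part contracted. If the growth starts from roots, the revealed vertices simply become roots.

For a function $\psi$ on vertices, let $\hat\psi(z)$ be its value at the anchor of the mark containing $z$, or $\psi(z)$ if there is no such mark. Let $d_e$ be the length of the mark containing the edge $e$, or zero. Its moments are uniformly bounded. If $W$ is the vertex set of a union of trees, Cauchy–Schwarz along the $T_h$ gives

$$\sum_{e\subset W}(\nabla_e\hat\psi)^2\le\sum_{e\subset W}(3+12d_e^2)(\nabla_e\psi)^2 ,\tag{19}$$

where the sums run over all edges of $G$ with both ends in $W$.

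For disjoint vertex sets $A$ and $\rho$, let $\mathbb P^{A|\rho}$ be the model in which each is contracted to its own point and marks avoid both. Conditioned on $A\not\leftrightarrow\rho$, it is the model $\mathbb P^{A\cup\rho}$ with roots $A\cup\rho$. Let $W$ be the set of vertices connected to $A\cup\rho$. Let $\mathcal C$ be the effective conductance between $A$ and $\rho$ in the subgraph of $G$ induced on $W$, with marks contracted and edge conductances $\beta$. Fixing $W$, $H$ and the edges outside $W$, Kirchhoff's formula gives

$$\frac{\mathbb P^{A|\rho}(A\leftrightarrow\rho)}{\mathbb P^{A|\rho}(A\not\leftrightarrow\rho)}=\mathbb E^{A\cup\rho}\,\mathcal C .$$

If $\psi=0$ on $A$ and $\psi=1$ on $\rho$, the Dirichlet principle applied to $\hat\psi$, together with (19), yields

$$\mathbb P^{A|\rho}(A\leftrightarrow\rho)\le C\sum_e(\nabla_e\psi)^2\;\mathbb P^{A\cup\rho}(e\subset W)^{1/2}.\tag{20}$$

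Let $a(n)$ be the supremum of $\mathbb P(z\leftrightarrow\rho)$ over all models with no root in $B_n(z)$. Reveal the mark at $z$, and let $A$ be its vertex set, or $\{z\}$ if there is none. With probability at least $1-e^{-\sqrt n}$ we have $A\subset B_{\sqrt n}(z)$. A logarithmic $\psi$ in (20) then gives $a(n)\le C/\ln n$.

Next let $A\subset B_{3R}$ and $\rho\cap B_{7R}=\emptyset$. Use (20) again, with $\psi$ linear in the radius between $4R$ and $5R$:

$$\mathbb P^{A|\rho}(A\leftrightarrow\rho)\le C\,a(R-1)^{1/2}\longrightarrow0\qquad(R\to\infty).\tag{21}$$

To remove the contraction of $A$, we bound the number of trees crossing an annulus. Let $R=25^j$ be large, and first suppose there are no roots. Let $\mathcal G$ be the event that no mark longer than $R^{1/4}$ meets $B_{3R}$, so that $\mathbb P(\mathcal G^c)\le CR^2e^{-R^{1/4}}$. For $R\le r<r+m\le2R$, let $N(r,m)$ count the trees having a vertex of norm at most $r$ and a vertex of norm at least $r+m$. Put $\nu_i=\max_r\mathbb E[1_{\mathcal G}N(r,R/5^i)]$. We claim that

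$$\nu_i^2\le C5^i\,\nu_{i+1}\qquad(0\le i<j).\tag{22}$$

Take $m=R/5^i$, and let $\psi$ rise linearly from $0$ to $1$ between radii $r+2m/5$ and $r+3m/5$. Call an edge *active* if $\nabla_e\hat\psi\neq0$. Edges of marks are inactive, and on $\mathcal G$ all active edges lie between radii $r+m/5$ and $r+4m/5$.

For a crossing tree $T$ with vertex set $W$, choose $z_-,z_+\in W$ of norms at most $r$ and at least $r+m$, by a rule depending only on $W$. Form a network from all active edges of $G$ in $W$, each of conductance $\beta$, with the inactive edges of $T$ contracted. Let $\mathcal C_T$ be its conductance between $z_-$ and $z_+$. The Dirichlet principle and (19) give $\mathbb E[1_{\mathcal G}\sum_T\mathcal C_T]\le CR/m$.

Fix $H$, $W$, the edges outside $W$ and the inactive edges of $T$. What remains is a spanning tree of this network. By Kirchhoff's formula, the total weight of these spanning trees divided by $\mathcal C_T$ is the weight of the two-tree forests separating $z_-$ from $z_+$. Hence $\mathbb E[1_{\mathcal G}\sum_T1/\mathcal C_T]$ is the mean number, on $\mathcal G$, of ordered pairs of distinct trees which are adjacent across an active edge and contain respectively the vertices $z_-$ and $z_+$ of their union.

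The first tree of such a pair is counted by $N(r,m/5)$, and the second by $N(r+4m/5,m/5)$. The adjacency graph of these trees is planar, so it has at most three times as many edges as vertices. The mean number of ordered pairs is therefore at most $12\nu_{i+1}$, and Cauchy–Schwarz gives (22).

Always $N(r,m)\le16R$. Iterating (22),

$$\ln\nu_0\le\sum_{i<j}2^{-i-1}\ln(C5^i)+2^{-j}\ln(16\cdot25^j)\le C .$$

Thus $\mathbb EN(R,R)\le C$. If roots are present, conditioning on their trees gives the same bound for the unrooted trees.

Now let $\rho\cap B_{7R}=\emptyset$. Grow the trees of the vertices of $B_R$ one after another, completing each before starting the next, and stop on finding a root. Call it a *trial* when the current tree first leaves $B_{2R}$. On $\mathcal G$ its revealed part $A$ then lies in $B_{3R}$. Whenever $A\subset B_{3R}$, (21) bounds the conditional probability that this tree is rooted. The mean number of trials is at most $C+1$. So, uniformly over the models,

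$$\mathbb P(\rho\leftrightarrow B_R)\le C\,a(R-1)^{1/2}+\mathbb P(\mathcal G^c)\longrightarrow0\qquad(R=25^j\to\infty).\tag{23}$$

This improves the bound on $a(n)$. Suppose there is no root in $B_n$, grow the rooted trees, and consider the scales $R=25^j$ in $[\sqrt n,n/25]$. When the revealed set first meets $B_{25R}$ it still avoids $B_{7R}$, unless a mark longer than $\sqrt n$ meets $B_n$. Each scale therefore contributes a factor (23). There are at least $c\ln n$ scales, and the factors tend to zero. Hence $a(n)\le Cn^{-3}$.

Finally, let $o$ be a root. Conditioning on the trees of the other roots shows that $z$ lies in the tree of $o$ with probability at most $a(\|z-o\|-1)$. Fix $R$ so that these bounds sum to at most $1/2$ over $z\notin B_R(o)$.

Explore in steps, starting with $o$ *pending*. In one step, take a pending root $o_1$ and grow its tree by examining all edges at its revealed vertices in $B_R(o_1)$. All $I$ newly revealed vertices become roots, and the $J$ of them outside $B_R(o_1)$ replace $o_1$ in the pending list. Given the past, $\mathbb EJ\le1/2$, and $\mathbb Ee^{I}\le C$ by (9). Hence $\mathbb Ee^{t(J-1)+t^2I}\le1$ for a small fixed $t>0$. Optional stopping gives $\mathbb Ee^{t^2\sum I}\le e^{tj}$, where $j$ is the initial number of pending roots.

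This proves (18) for a root. It also proves it in a rootless model, starting with $z$ and the vertices of its mark pending. In general, the contribution of unrooted trees is bounded by conditioning on the rooted ones, and that of rooted trees is at most $\sum_{o}Ce^{-c\max(n,\|z-o\|)}$. This completes (18).

**(c)** Small trees alone do not imply that distant regions decouple. For this we use a dynamics whose spectral gap is uniform in $\beta$.

Let $\pi$ be a positive probability on a finite family of sets which is closed under taking subsets. Put $r_i(X)=\pi(X+i)/\pi(X)$ and $r_{ij}(X)=r_i(X)r_j(X+i)$, with value zero for impossible additions. Suppose that, for some $\theta<1$, every $X$ and all real $g_i$,

$$\sum_{i,j}(r_{ij}-r_ir_j)g_ig_j\le\theta\sum_ir_ig_i^2 .\tag{24}$$

Then, with $\nabla_if(X)=f(X+i)-f(X)$,

$$(1-\theta)\operatorname{Var}f\le\mathbb E\sum_ir_i(\nabla_if)^2=\mathbb E\sum_{i\in X}\big(f(X)-f(X-i)\big)^2 .\tag{25}$$

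This is the Bochner criterion of [14]; see [15] for set families and matroids. To check it, let $\mathcal L$ generate births at rates $r_i$ and deaths at rate one. Expanding the square and using reversibility gives

$$\mathbb E(\mathcal Lf)^2=\mathbb E\Big[\sum_ir_i(\nabla_if)^2+\sum_{i,j}r_{ij}(\nabla_i\nabla_jf)^2-\sum_{i,j}(r_{ij}-r_ir_j)\nabla_if\,\nabla_jf\Big].$$

Applied to eigenfunctions, this yields (25).

We use the criterion twice. Let $\mu_H$ be the law of $\omega$ given $H$, with variance $\operatorname{Var}_H$, and take for $X$ the unmarked edges. Identify the roots to one point. Then $r_ir_j-r_{ij}=\beta^2$ if the edges $i,j$ join the same two distinct components, and it vanishes otherwise. This matrix is positive semidefinite, so (25) holds for $\mu_H$ with $\theta=0$.

Next take $X=H$. Let $1_h$ be the indicator of $T_h\subset\omega$, and let sums run over the marks that can be added to $H$. Then $r_h=w_h\mu_H(1_h)$. Also $r_{hh'}=w_hw_{h'}\mu_H(1_h1_{h'})$ if $T_h$ and $T_{h'}$ are disjoint, and $r_{hh'}=0$ otherwise.

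Let $n_{hh'}$ count the common vertices of these two trees, which is at least the number of their common edges. For $S_g=\sum_hw_hg_h1_h$, the inequality just proved for $\mu_H$ gives

$$\operatorname{Var}_HS_g\le\sum_{h,h'}n_{hh'}w_hw_{h'}|g_hg_{h'}|\,\mu_H(1_h1_{h'})\le\frac1{10}\sum_hr_hg_h^2 .\tag{26}$$

The last step uses $2|g_hg_{h'}|\le g_h^2v_{h'}/v_h+g_{h'}^2v_h/v_{h'}$ and $\sum_{h'}n_{hh'}w_{h'}v_{h'}\le v_h/10$. The left side of (24) differs from $\operatorname{Var}_HS_g$ only by the terms with $n_{hh'}\ge1$, which the middle sum in (26) also bounds. So (24) holds with $\theta=1/5$.

For a function $f(\omega,H)$, let $\mathcal E_1$ and $\mathcal E_2$ be the expected sums of its squared changes on removing an unmarked edge, and on erasing a mark while keeping its edges. Put $\bar f(H)=\mu_Hf(\cdot,H)$. Then

$$\nabla_h\bar f=\mu_{H+h}\big[f(\cdot,H+h)-f(\cdot,H)\big]+g_h,\qquad g_h=\operatorname{Cov}_H(f,1_h)/\mu_H(1_h).$$

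Since $\sum r_hg_h^2=\operatorname{Cov}_H(f,S_g)$, (26) gives $\sum r_hg_h^2\le\frac1{10}\operatorname{Var}_Hf$. Therefore

$$\operatorname{Var}f=\mathbb E\operatorname{Var}_Hf+\operatorname{Var}\bar f\le\mathcal E_1+\tfrac52\big(\mathcal E_2+\tfrac1{10}\mathcal E_1\big)\le3(\mathcal E_1+\mathcal E_2).\tag{27}$$

Thus the following reversible dynamics has gap at least $1/3$. Each edge has Poisson clocks which add it at rate $\beta$ and remove it at rate one. Each mark is added at rate $w_h$. Each vertex erases at rate one the mark anchored there. Forbidden moves are ignored.

We combine the gap with finite speed of propagation in the usual way [16]. Let $\mathbb P_V$ be the model induced on a vertex set $V$, with any roots, and let $o\in V$. Then $\mathbb P_{V\setminus o}$ is $\mathbb P_V$ conditioned on $o$ being isolated, an event of probability at least $(1+\beta)^{-4}/2$. We claim that *$\mathbb P_V$ and $\mathbb P_{V\setminus o}$ can be coupled so that edges and marks agree at all vertices outside $B_n(o)$, except with probability*

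$$\gamma(n)=C\exp(-cn^{1/5}).\tag{28}$$

Start from a sample of $\mathbb P_{V\setminus o}$, and run the dynamics on $V$ and on $V\setminus o$ with the same clocks until time $t=n^{1/5}$. The second process is stationary. The first always has density at most $C$ relative to $\mathbb P_V$. By (27), it ends within $Ce^{-t/3}$ of $\mathbb P_V$ in total variation.

Define the *support* of a ring as follows. For an edge clock, it is the union of the trees of the two endpoints in the first process just before the ring. For the addition of $h$, it is the vertex set of $T_h$. Erasing clocks create no disagreement and can be disregarded. A ring creates new disagreement only within its support, and only if that support contains $o$ or a vertex of disagreement.

By (9) and (18), the mean number of rings whose support meets $B_n(o)$ and has more than $t$ vertices is at most $Cn^2te^{-ct}$. In their absence, disagreement can leave $B_n(o)$ only along a time-ordered chain of $j=\lceil t^4\rceil$ rings, starting within distance $t$ of $o$ and making steps of at most $2t$. The mean number of such chains is at most $(Ct^3)^j/j!\le Ce^{-t}$. This proves (28).

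**(d)** We are now ready to prove (B). The induction is of Dobrushin–Shlosman type [17]; a recent derivation of zero-freeness from couplings is [18]. Let $\Phi(V)$ be the partition function on $V$ with perturbation $\phi$, divided by its value at $\phi=0$. We show that, for suitable $0<\delta\le\eta\le1/2$,

$$|\Phi(V)/\Phi(V\setminus o)-1|\le\eta\qquad(o\in V,\ \|\phi\|<\delta).\tag{29}$$

Use the coupling (28) with $n=R/2$. Delete from each configuration the trees meeting $B_R(o)$, and let $U_1,U_2\subset V\setminus o$ be the remaining vertex sets. They coincide unless the coupling fails or, in one of the configurations, a tree meeting $B_{R/2}(o)$ leaves $B_R(o)$.

Put $M=|V\setminus U_1|+|V\setminus U_2|$ and $\Delta=|U_1\triangle U_2|\le M$. By (18), $\mathbb EM^2\le CR^4$. By Cauchy–Schwarz we can therefore fix $R$ with $\mathbb E\Delta\le1/8$. For this $R$, (18) and Hölder's inequality give $M$ a uniformly bounded exponential moment. Choose $\eta$, and then $\delta$, so small that

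$$\mathbb E[\Delta e^{5\eta M}]\le\tfrac14,\qquad3\delta\,\mathbb E[Me^{5\eta M}]\le\tfrac\eta2 .$$

Assume (29) for all proper subsets of $V$. On subsets of $V\setminus o$, the function $\ln\Phi$ is then holomorphic and changes by at most $2\eta$ per vertex. Let $\xi_i$ be $\ln\Phi(U_i)-\ln\Phi(V\setminus o)$ plus the sum of $\phi_0$ and $\phi_h$ over the edges and marks deleted from configuration $i$. Conditioning on the deleted trees gives

$$\mathbb Ee^{\xi_1}=\Phi(V)/\Phi(V\setminus o),\qquad\mathbb Ee^{\xi_2}=1 .$$

Since $\ell_h\le2v_h$, we have $|\xi_i|\le5\eta M$ and $|\xi_1-\xi_2|\le3\delta M+2\eta\Delta$. The two expectations differ by at most $\mathbb E[(3\delta M+2\eta\Delta)e^{5\eta M}]\le\eta$, which proves (29).

The functions $u(V,o)=\ln[\Phi(V)/\Phi(V\setminus o)]$ are thus holomorphic and bounded by one. If $V_1$ and $V_2$, with their roots, agree on $B_n(o)$, then

$$|u(V_1,o)-u(V_2,o)|\le\gamma(n)\qquad(\|\phi\|<\delta/3),\tag{30}$$

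with new constants in $\gamma$. To see this, first let $\phi$ be real. By strict admissibility, (28) applies to the perturbed weights too. Now $e^{u}$ is the ratio of the unperturbed and perturbed probabilities that $o$ is isolated. Deleting the vertices at distance $n+1$ from $o$, one by one, changes each probability by at most $8(n+1)\gamma(n)$, and afterwards the probabilities for $V_1$ and $V_2$ coincide.

For complex $\phi$, consider $\operatorname{Re}\phi+\zeta\operatorname{Im}\phi$ on the half-disc $|\zeta|<2$, $\operatorname{Im}\zeta>0$. The difference in (30) is at most $2$ there and at most $\gamma(n)$ on the diameter. The two-constants theorem at $\zeta=i$ gives (30).

By (30), $u$ has a holomorphic limit $p(\phi)$ as a rootless $V$ increases to the lexicographic half-lattice $\{z\ge o\}$. For $V=U\cup U^+$, write

$$\ln\Phi(V)=\sum_{o\in V}u(V\cap\{z\ge o\},o).$$

A term at distance $n+1$ from $U^+$ differs from $p(\phi)$ by at most $\gamma(n)$, and there are at most $8(n+1)|U^+|$ such terms. This proves (11), with $P(\phi)=P+p(\phi)$ and $\delta/3$ in place of $\delta$.

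For $\chi$ as in (12) with $\|\chi\|\le1$, the derivative of $u(V,o)$ in the direction $\chi$ is

$$\sum_{\ell_h>N}\chi_h\,\big[\mathbb P_V(h\in H)-\mathbb P_{V\setminus o}(h\in H)\big].$$

Each bracket is bounded by $\epsilon^{\ell_h}$, and also by $\gamma(n)$ when the anchor of $h$ is at distance $n$ from $o$. The geometric mean of these bounds, multiplied by $\ell_h$, is summable over $h$. So the derivative tends to zero uniformly as $N\to\infty$, and so does that of $p$. By (30) and Cauchy's estimate, the derivatives of the differences $u-p$ above are also bounded by $C\gamma(n)$. Dominated convergence in the sum over $n$ gives (12), and (B) is proved.

**(e)** It remains to follow the solution of (7) as the fugacities vary. Fix $(y,\tau)$ in the region of the theorem and a strictly admissible solution $w$. For nearby $(\tilde y,\tilde\tau)$, set $\phi_0=\ln(\tilde\tau/(\tilde y\beta))$. The weights $w_he^{\phi_h}$ solve (7) at the new point if, for all $h$,

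$$\phi_h+(v_h-1)\phi_0+s(h^\circ;\phi)-s(h^\circ;0)-(|h|-|h^\circ|)\big(P(\phi)-P(0)\big)+\tfrac12\ell_h\ln(\tilde y/y)=0 .\tag{31}$$

By (3) and (11), the left side is holomorphic and bounded by $C\ell_h$. It therefore defines a holomorphic map into the Banach space with norm $\sup_h|\cdot|/\ell_h$. Its derivative with respect to $(\phi_h)$ at the base point is

$$(\mathcal A\chi)_h=\chi_h+s'(h^\circ)\chi-(|h|-|h^\circ|)P'\chi=\chi_h+(\ln Z(h^\circ))'\chi-|h|\,P'\chi .$$

Up to translation there are finitely many holes with $\ell_h\le N$. By (12), $\mathcal A-1$ is a norm limit of operators of finite rank. By the Fredholm alternative, $\mathcal A$ is invertible if it is injective.

Suppose that $\mathcal A\chi=0$. Differentiating (6) for a square $D$ gives

$$(\ln Z(D^\circ))'\chi=(P'\chi)\;\mathbb E\sum_{h\text{ outermost}}|h| .$$

The expectation is at most $|D|/10$. By (11) and Cauchy's estimate, the left side is $|D|P'\chi+O(|\partial D|)$. Letting $D$ grow gives $P'\chi=0$. Then $\chi_h=-(\ln Z(h^\circ))'\chi$, which involves only holes of smaller area, so $\chi=0$ by induction.

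The holomorphic implicit function theorem now gives a locally unique solution $\phi(\tilde y,\tilde\tau)$ of (31). By uniqueness it is real for real fugacities. Near the base point the resulting weights are admissible, because $w$ is strictly admissible. By (17),

$$F(\tilde y,\tilde\tau)=2\ln\tilde y+P\big(\phi(\tilde y,\tilde\tau)\big),$$

which is analytic. The theorem is proved.

To summarize, on the square lattice the infinite animal is compact, with $\nu=1/2$, and has an analytic free energy everywhere outside a bounded part of the quadrant $y,\tau>0$. The cycle-rich and contact-rich limits are joined within this region by paths that meet no singularity. No transition line of any order runs to infinity in the quadrant, whether at fixed $y$, along the percolation curve or in any other direction. The conclusion of [1] that these two states form a single phase thus holds without approximation, and the two separate phases proposed in [2,5] are excluded. The constant $K$ is large and has not been evaluated. The argument does not reach the $\theta$ line, and does not rule out a finite segment of transitions confined to $y+\tau\le K$.
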